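\documentclass[11pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\eps}{\varepsilon}

\title{Normal Hall subgroups and character degrees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof that the normal Hall $\pi$-subgroups $H$ of a finite group $G$ are exactly those for which no prime in $\pi$ divides the degree of an irreducible constituent of $1_H^G$. The classification of the Hall subgroups of the groups of Lie type is not used.
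\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a Hall $\pi$-subgroup of a finite group $G$. We write $\Irr(1_H^G)$ for the set of irreducible constituents of $1_H^G$, that is, of irreducible characters with a nonzero $H$-fixed vector. Malle and Navarro \cite{MN12} showed that a Sylow $p$-subgroup $H$ is normal precisely when all these characters have $p'$-degree. Yang \cite{Yang} recently established the same criterion for every set of primes, and our purpose is to give a simpler proof of his result, Theorem~\ref{thm:main} below. Its substance is the following statement about a nonabelian simple group $S$ and a Hall $\pi$-subgroup $H$ different from $1$ and $S$.

\begin{quote}
(A)\quad Some prime in $\pi$ divides the degree of some member of $\Irr(1_H^S)$.
\end{quote}

As reported in \cite{Yang}, Liu, Yang and Zhang \cite{LYZ} reduced the theorem to (A) and settled the alternating, sporadic and exceptional groups. Yang dealt with the classical groups by going through the classification of their Hall subgroups, due to Gross, Revin and Vdovin, and finding a suitable character for each entry. We use no result of \cite{LYZ} or \cite{Yang}, and we treat the classical and exceptional groups together.

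Let $S$ be of Lie type in characteristic $p$, and suppose first that $p\notin\pi$. In place of one irreducible character we use a generalized character. For a semisimple $\pi'$-element $s$ of the dual group, we add up the Deligne--Lusztig characters labelled by $st$, where $t$ runs over the $\pi$-elements of a maximal torus containing $s$. This sum vanishes on $H\setminus\{1\}$ but not at $1$, so one of its constituents has an $H$-fixed vector, whatever the structure of $H$ may be. All its constituents have degree divisible by the $p'$-part of the class size of $s$. It remains to choose $s$ with class size divisible by a prime in $\pi$. Two maximal tori of coprime orders, which do not depend on $\pi$ or $H$, show that this can be done unless $|S:H|$ is a power of $p$. In that case a congruence modulo $p$ gives (A). If $p\in\pi$, then $H$ lies in a proper parabolic subgroup, and a unipotent character does the job.

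The ingredients have a history. Sums of this kind, for a single prime, underlie the theorem of Brou\'e and Michel \cite{BM89} on blocks and Lusztig series. The tori are familiar from the work of Williams \cite{Wil81} and Kondrat'ev \cite{Kon90} on prime graphs and of Malle, Saxl and Weigel \cite{MSW94} on generation. Characters of $\pi$-defect zero and the Steinberg character are used in \cite{Yang} as they are here. The proof depends on the classification of finite simple groups. For the alternating and sporadic groups, and only for them, we quote the Malle--Navarro theorem and the short lists of Hall subgroups.

\section{Two criteria for constituents}

\begin{lemma}\label{lem:vanish}
Let $H\le G$, and let $\Theta$ be a generalized character of $G$ that vanishes on $H\setminus\{1\}$ but not at $1$. Then some irreducible constituent of $\Theta$ lies in $\Irr(1_H^G)$.
\end{lemma}

\begin{proof}
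By Frobenius reciprocity, $[\Theta,1_H^G]=\Theta(1)/|H|\ne0$.
\end{proof}

The lemma applies, for instance, when $H$ is a Hall subgroup and $\Theta$ is irreducible of degree divisible by $|H|$. Such a character has defect zero at every prime dividing $|H|$, so it vanishes on $H\setminus\{1\}$.

\begin{lemma}\label{lem:congruence}
Let $H$ be a proper nontrivial Hall $\pi$-subgroup of a nonabelian simple group $S$. Suppose that a prime divisor $\ell$ of $|S:H|$ divides the degree of every nonprincipal irreducible character of $\pi'$-degree. Then {\rm(A)} holds. In particular, {\rm(A)} holds if $|S:H|$ is a prime power.
\end{lemma}

\begin{proof}
The principal character occurs once in $1_H^S$. If (A) failed, taking degrees would give $|S:H|\equiv1\pmod\ell$, which is absurd. For the last assertion, note that the degree of a nonprincipal irreducible character of $\pi'$-degree exceeds $1$ and divides $|S:H|$.
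\end{proof}

\section{Maximal tori}

By a simple group of Lie type in characteristic $p$ we mean a nonabelian simple group $S=\mathbf G^F/Z(\mathbf G^F)$, where $\mathbf G$ is a simple simply connected algebraic group in characteristic $p$ and $F$ is a Steinberg endomorphism. The groups $\Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ are included as $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$. The Tits group will be counted as sporadic. We write $\PSL_n^\eps$ for $\PSL_n$ if $\eps=1$ and for $\PSU_n$ if $\eps=-1$, and similarly $E_6^\eps$.

A maximal torus of $S$ is the intersection of $S$ with an $F$-stable maximal torus of the adjoint algebraic group. Every $p'$-element of $S$ lies in one. Their orders are listed in \cite[Lemmas~1.2 and~1.3]{VV05}. In the classical groups they are
\begin{equation}\label{eq:tori}
\frac1{d(q-\eps)}\prod_j(q^{n_j}-\eps^{n_j})\quad\text{for }\PSL_n^\eps(q),
\qquad
\frac1d\prod_j(q^{n_j}\pm1)\quad\text{for types }B_n,\ C_n,\ D_n,\ {}^2D_n.
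\end{equation}
Here $d=|Z(\mathbf G^F)|$ and $\sum n_j=n$, and the number of plus signs is even in type $D_n$ and odd in type ${}^2D_n$.

\begin{lemma}\label{lem:tori}
Let $S$ be a simple group of Lie type in characteristic $p$. Then $|S|$ has prime divisors $a_1,a_2\ne p$ with the following property: if $T_1,T_2$ are maximal tori of $S$ and $a_i$ divides $|T_i|$ for $i=1,2$, then $|T_1|$ and $|T_2|$ are coprime.
\end{lemma}

\begin{proof}
Call the order $m>1$ of a maximal torus \emph{isolated} if every maximal torus has order equal to $m$ or coprime to $m$, and $|S|$ has a prime divisor $a_2$ not dividing $pm$. This $a_2$, together with any prime divisor $a_1$ of $m$, has the required property. The lists just cited show that the following orders are isolated; they correspond to components of the prime graph \cite{Wil81,Kon90}.
\[
\begin{array}{l|l||l|l}
S&m&S&m\\ \hline
\PSL_2(q)&(q+1)/d&E_6^\eps(q)&(q^6+\eps q^3+1)/d\\
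\PSL_3^\eps(q)&(q^2+\eps q+1)/d&E_8(q)&q^8+q^7-q^5-q^4-q^3+q+1\\
\PSp_4(q)&(q^2+1)/d&{}^2B_2(q)&q-1\\
G_2(q)&q^2\pm q+1,\text{ with }3\nmid m&{}^2G_2(q)&q+\sqrt{3q}+1\\
{}^3D_4(q),\ F_4(q)&q^4-q^2+1&{}^2F_4(q)&q^2+q\sqrt{2q}+q+\sqrt{2q}+1
\end{array}
\]
The remaining groups appear in the next table.
\[
\begin{array}{l|c|c|c|c}
S&d&k_1,\ k_2&dm_1&dm_2\\ \hline
\PSL_n^\eps(q),\ n\ge4&(n,q-\eps)&n,\ n-1&(q^n-\eps^n)/(q-\eps)&q^{n-1}-\eps^{n-1}\\
B_n(q),C_n(q),\ n\ge3\text{ odd}&(2,q-1)&2n,\ n&q^n+1&q^n-1\\
B_n(q),C_n(q),\ n\ge4\text{ even}&(2,q-1)&2n,\ 2n-2&q^n+1&(q^{n-1}+1)(q\pm1)\\
D_n(q),\ n\ge5\text{ odd}&(4,q^n-1)&n,\ 2n-2&q^n-1&(q^{n-1}+1)(q+1)\\
D_n(q),\ n\ge4\text{ even}&(4,q^n-1)&n-1,\ 2n-2&(q^{n-1}-1)(q-1)&(q^{n-1}+1)(q+1)\\
{}^2D_n(q),\ n\ge4&(4,q^n+1)&2n,\ 2n-2&q^n+1&(q^{n-1}+1)(q-1)\\
E_7(q)&(2,q-1)&14,\ 7&q^7+1&q^7-1
\end{array}
\]
Put $x=\eps q$ in the first row and $x=q$ in the others. Since $k_i\ge3$, Zsigmondy's theorem \cite{Zsi92} gives a prime $a_i$ modulo which $x$ has order $k_i$, unless $(x,k_i)$ is $(2,6)$ or $(-2,3)$. This prime does not divide $pd$. It divides $x^j-1$ exactly when $k_i\mid j$, and it divides $x^j+1$ exactly when $k_i$ is even and $j$ is an odd multiple of $k_i/2$. Thus $a_i$ divides $|S|$, and it can divide an order \eqref{eq:tori} only through the factor with $n_j\in\{n-1,n\}$ shown in the table. Hence every maximal torus of order divisible by $a_i$ has order $m_i$, where either sign is allowed in the third row. For $E_7(q)$ the same conclusion is read from \cite[Lemma~1.3]{VV05}.

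We check that $(dm_1,dm_2)=d$. In the first row, a common divisor of the two entries divides $x-1$, and $(x^n-1)/(x-1)\equiv n\pmod{x-1}$. In the other rows no odd prime divides both entries. If $q$ is even both are odd, and if $q$ is odd one of them has $2$-part exactly $d$. So $m_1$ and $m_2$ are coprime, and the lemma holds whenever both $a_1$ and $a_2$ exist.

One of these primes is missing only for
\[
\PSL_6(2),\quad \PSL_7(2),\quad \PSU_4(2),\quad \Sp_6(2),\quad \Sp_8(2),\quad \Omega_8^+(2),\quad \Omega_8^-(2).
\]
In these groups the other prime $a_i$ exists, and $m_i=a_i$ equals $31,127,5,7,17,7,17$, respectively. As $3$ divides $|S|$, this order is isolated.
\end{proof}

\begin{proposition}\label{prop:class}
Let $S$ be a simple group of Lie type in characteristic $p$, and partition the prime divisors of $|S|$ other than $p$ into two nonempty sets $\pi$ and $\sigma$. Then $S$ has a $\sigma$-element $s$ such that $|S:C_S(s)|$ is divisible by a prime in $\pi$.
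\end{proposition}

\begin{proof}
Suppose not, and let $r\in\pi$ and $\ell\in\sigma$. An element of order $\ell$ centralizes a Sylow $r$-subgroup, so $S$ has an element of order $r\ell$. Therefore $r\ell$ divides the order of a maximal torus.

Take $a_1,a_2$ from Lemma~\ref{lem:tori}. If they lie in different parts of the partition, some maximal torus has order divisible by $a_1a_2$. If they lie in the same part, choose a prime $c$ in the other part; then there are maximal tori of orders divisible by $a_1c$ and by $a_2c$. Both alternatives contradict the lemma.
\end{proof}

\section{Groups of Lie type in nondefining characteristic}

In this section and the next two, $H$ is a Hall $\pi$-subgroup of the simple group $S$ with $1<H<S$. Discarding irrelevant primes, we take $\pi$ to be the set of prime divisors of $|H|$.

Let $S=G/Z$ be a simple group of Lie type, where $G=\mathbf G^F$ and $Z=Z(G)$. Let $G^*$ be the dual group, which is of adjoint type. Then $S^*=[G^*,G^*]$ is a simple group of Lie type in characteristic $p$, with $|S^*|=|S|$ and $|G^*:S^*|=|Z|$. Let $T\le G$ and $T^*\le G^*$ be the groups of fixed points of maximal tori in duality, and let $x\mapsto\hat x$ be the associated isomorphism $T^*\to\Irr(T)$. We need three standard facts about the Deligne--Lusztig characters $R_T^G(\hat x)$.

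\begin{enumerate}[label=\textup{(\alph*)}]
\item For semisimple $g\in G$,
\[
R_T^G(\hat x)(g)=\frac{\pm1}{|T|\,|C_G(g)|_p}\sum_{y\in G,\ g^y\in T}\hat x(g^y),
\]
with a sign that does not depend on $x$ \cite[Proposition~7.5.3]{Car85}.
\item If $x\in T^*\cap S^*$, then $Z$ lies in the kernel of $\hat x$ and of every irreducible constituent of $R_T^G(\hat x)$; see \cite[Lemma~2.2]{Mal07} and \cite[Lemma~4.4]{NT13}.
\item Every irreducible constituent of $R_T^G(\hat x)$ has degree divisible by $|G^*:C_{G^*}(x)|_{p'}$. This is part of Lusztig's Jordan decomposition \cite[Theorem~13.23 and Remark~13.24]{DM91}.
\end{enumerate}
Since $|T^*:T^*\cap S^*|\le|Z|$, fact (b) shows that $x\mapsto\hat x$ maps $T^*\cap S^*$ onto $\Irr(T/Z)$.

\begin{proposition}\label{prop:nondefining}
If $S$ is of Lie type in characteristic $p\notin\pi$, then {\rm(A)} holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:congruence} we may assume that $|S:H|$ is not a power of $p$. Proposition~\ref{prop:class}, applied to $S^*$, then provides a semisimple $\pi'$-element $s\in S^*$ and a prime $r\in\pi$ dividing $|S^*:C_{S^*}(s)|$. As $S^*\lhd G^*$, the prime $r$ also divides $|G^*:C_{G^*}(s)|$.

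Choose $T^*$ containing $s$, let $\Lambda$ be the Hall $\pi$-subgroup of the abelian group $T^*\cap S^*$, and put
\[
\Theta=\sum_{t\in\Lambda}R_T^G(\widehat{st}).
\]
By (b), $\Theta$ is a generalized character of $S$. By (a), $\Theta(1)=\pm|\Lambda|\,|G:T|_{p'}\ne0$.

The characters $\hat t$ with $t\in\Lambda$ form the Hall $\pi$-subgroup of $\Irr(T/Z)$. Consequently, if $u\in T$ and $uZ$ is a nontrivial $\pi$-element, then
\[
\sum_{t\in\Lambda}\widehat{st}(u)=\hat s(u)\sum_{t\in\Lambda}\hat t(u)=0.
\]
Now let $gZ\in H\setminus\{1\}$. Then $g$ is semisimple, and the last equation applies to every conjugate $u$ of $g$ lying in $T$. So (a) gives $\Theta(g)=0$.

By Lemma~\ref{lem:vanish}, some $\chi\in\Irr(1_H^S)$ is a constituent of $R_T^G(\widehat{st})$ for some $t\in\Lambda$. The elements $s$ and $t$ commute and have coprime orders, so $C_{G^*}(st)\le C_{G^*}(s)$. Hence $r$ divides $\chi(1)$ by (c).
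\end{proof}

\section{Groups of Lie type in defining characteristic}

Let $S$ be a simple group of Lie type in characteristic $p$, with Borel subgroup $B$. We use the following fact: every nonprincipal irreducible constituent of $1_B^S$ has degree divisible by $p$, unless $S$ is $\Sp_{2n}(2)$, $F_4(2)$ or $G_2(3)$. It goes back to Howlett \cite{How74}; see also \cite[Theorem~6.8]{Mal07} or the unipotent degrees in \cite[Sections~13.8 and~13.9]{Car85}.

\begin{proposition}\label{prop:defining}
If $S$ is of Lie type in characteristic $p\in\pi$, then {\rm(A)} holds.
\end{proposition}

\begin{proof}
We first recall the argument of Tits that places $H$ in a parabolic subgroup. Let $U\le H$ be a Sylow $p$-subgroup of $S$, and let $(B,N)$ be the usual $BN$-pair with $B=N_S(U)=UT$ and $T=B\cap N$. Let $H_0$ be the normal closure of $U$ in $H$. By the Bruhat decomposition $H=U(H\cap N)U$. Thus $H_0$ is generated by the groups $U^n$ with $n\in H\cap N$, each of which is normalized by $T$. It follows that $P=H_0T$ is a parabolic subgroup with $O^{p'}(P)=H_0$, and $P<S$ because $S$ is simple. The Frattini argument gives $H=H_0N_H(U)\le P$.

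A $P$-fixed vector is fixed by both $H$ and $B$, so every constituent of $1_P^S$ occurs in $1_H^S$ and in $1_B^S$. If $P=B$, the Steinberg character is such a constituent, and its degree is $|S|_p$. If $P>B$, any nonprincipal constituent of $1_P^S$ has degree divisible by $p$, unless $S$ is $\Sp_{2n}(q)$ or $F_4(q)$ with $q=2$, or $G_2(q)$ with $q=3$.

In these groups $P>B$ cannot occur. Indeed, $H_0$ would contain $\SL_2(q)$ or $\PSL_2(q)$, so $q+1$ would divide $|H|$. On the other hand, $|S:P|$ is the value at $q$ of the integer polynomial $W(X)/W_P(X)$. Here $W(X)=\prod_i(X^{d_i}-1)/(X-1)$ is the Poincar\'e polynomial of the Weyl group, and $W_P(X)$ is the corresponding product for $P$. All the degrees $d_i$ are even in types $C_n$, $F_4$ and $G_2$, and $W_P(X)$ has fewer factors than $W(X)$. So $X+1$ divides the quotient. Hence $q+1$ would divide $|S:H|$ as well as $|H|$, a contradiction.
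\end{proof}

\section{Alternating and sporadic groups}

\begin{proposition}\label{prop:other}
If $S$ is alternating or sporadic, then {\rm(A)} holds.
\end{proposition}

\begin{proof}
When $H$ is a Sylow subgroup, this is contained in the theorem of Malle and Navarro \cite{MN12} stated in the introduction. So let $|\pi|\ge2$. All character degrees and centralizer orders below are those of \cite{Atlas}.

Let $S=A_n$. By \cite[Lemma~2.3]{RV10}, either $n$ is prime and $H\cong A_{n-1}$, or $n\in\{7,8\}$ and $\pi=\{2,3\}$. In the first case $|S:H|$ is prime. In the second, a nonprincipal irreducible character of degree prime to $6$ has degree $7$ or $35$. Lemma~\ref{lem:congruence} applies in both cases.

Let $S$ be sporadic. The Hall subgroups were determined by Gross \cite{Gro86} and Revin and are tabulated in \cite[Appendix~1]{VR11}. The Tits group has none with $|\pi|\ge2$, as one also sees from its maximal subgroups. Three cases remain.

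\smallskip
(i) \emph{$S$ is $M_{11}$, $M_{22}$, $M_{23}$, $M_{24}$ or $J_4$, we have $2,3\in\pi$, and the largest prime divisor $\ell$ of $|S|$ is not in $\pi$.} Here $\ell=11,11,23,23,43$, respectively. In each group $\ell$ divides the degree of every nonprincipal irreducible character of degree prime to $6$. Apply Lemma~\ref{lem:congruence}.

\smallskip
(ii) \emph{$S=J_1$, and $\pi$ is one of $\{2,3\}$, $\{2,7\}$, $\{2,3,5\}$, $\{2,3,7\}$, $\{3,5\}$, $\{3,7\}$, $\{3,19\}$, $\{5,11\}$.} Take $\chi\in\Irr(S)$ of degree $120$, a number divisible by a prime in $\pi$. This character vanishes outside the elements of orders $1,7,11,19$, and it takes the value $1$ on those of order $7$. Elements of order $11$ or $19$ generate their centralizers, so $|\chi|<5$ on them, and $H$ contains at most $18$ such elements. Thus $|H|\,[\chi_H,1_H]\ge120-18\cdot5>0$.

\smallskip
(iii) \emph{$S$ and $\pi$ appear in the following table.}
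\[
\begin{array}{l|l|r||l|l|r}
S&\pi&\chi(1)&S&\pi&\chi(1)\\ \hline
M_{11},M_{12},M_{22}&\{5,11\}&55&O'N&\{3,5\}&207360\\
M_{23},M_{24}&\{5,11\}&770&O'N&\{5,11\},\{5,31\}&32395\\
M_{23},M_{24},Co_2,Co_3&\{11,23\}&253&J_4&\{5,7\},\{5,31\},\{7,43\}&35411145\\
Co_1&\{11,23\}&1771&J_4&\{7,29\}&230279749\\
Fi_{23}&\{11,23\}&25806&J_4&\{5,11\}&2001151845\\
Fi_{24}'&\{11,23\}&249458&B&\{11,23\},\{23,47\}&3214743741\\
Ru&\{7,29\}&406&M&\{23,47\}&3879214937598\\
Ly&\{11,67\}&45694&M&\{29,59\}&842609326
\end{array}
\]
The order of $H$ is the product of the two primes in $\pi$, except for the orders $3^4\cdot5$ in $O'N$ and $5\cdot11^3$ in $J_4$. The table gives the degree of a character $\chi\in\Irr(S)$, and in every case it is a multiple of $|H|$. So $\chi\in\Irr(1_H^S)$ by Lemma~\ref{lem:vanish}.
\end{proof}

\section{Normal Hall subgroups}

Propositions~\ref{prop:nondefining}, \ref{prop:defining} and~\ref{prop:other} and the classification of finite simple groups give the following.

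\begin{theorem}\label{thm:simple}
Statement {\rm(A)} holds for every proper nontrivial Hall $\pi$-subgroup of a nonabelian finite simple group.
\end{theorem}

The passage to arbitrary groups is the reduction due to \cite{LYZ}. We include a proof, by standard Clifford theory and coprime action.

\begin{theorem}\label{thm:main}
For a Hall $\pi$-subgroup $H$ of a finite group $G$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H\lhd G$;
\item $\chi(1)$ is a $\pi'$-number for all $\chi\in\Irr(1_H^G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $H\lhd G$, then $\Irr(1_H^G)=\Irr(G/H)$, and (ii) follows.

Assume (ii), and let $N\lhd G$. The groups $HN/N$ and $H\cap N$ are Hall $\pi$-subgroups of $G/N$ and $N$. By inflation, the pair $(G/N,HN/N)$ satisfies (ii). The restriction of $1_H^G$ to $N$ contains $1_{H\cap N}^N$, so each $\theta\in\Irr(1_{H\cap N}^N)$ lies under some $\chi\in\Irr(1_H^G)$. If $G_\theta$ is its inertia group, Clifford's theorem shows that $|G:G_\theta|\,\theta(1)$ divides $\chi(1)$. Hence
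\begin{equation}\label{eq:clifford}
|G:G_\theta|\,\theta(1)\ \text{ is a $\pi'$-number for all }\theta\in\Irr(1_{H\cap N}^N).
\end{equation}
In particular, $(N,H\cap N)$ satisfies (ii).

We prove (i) by induction on $|G|$. We may suppose that $G\ne1$. Let $N$ be a minimal normal subgroup. By induction $HN\lhd G$. If $HN<G$, induction also gives $H\lhd HN$, and then $H=O_\pi(HN)\lhd G$. So assume that $G=HN$. If $N$ is a $\pi$-group, then $H=G$.

Suppose that $N$ is neither a $\pi$-group nor a $\pi'$-group. Then $N$ is a direct power of a nonabelian simple group $S$, and $1<H\cap S<S$. As $S\lhd N\lhd G$, the pair $(S,H\cap S)$ satisfies (ii). This contradicts Theorem~\ref{thm:simple}.

Finally, let $N$ be a $\pi'$-group. Then $H\cap N=1$, so \eqref{eq:clifford} applies to all $\theta\in\Irr(N)$. Since $|G:G_\theta|$ divides $|G:N|=|H|$, it equals $1$. Thus $H$ fixes every irreducible character of $N$, and therefore every conjugacy class of $N$. Let $R$ be a Sylow subgroup of $H$. The class sizes of $N$ are prime to $|R|$, so $R$ has a fixed point on each class, that is, $C_N(R)$ meets every class of $N$. A finite group is not the union of the conjugates of a proper subgroup, so $C_N(R)=N$. It follows that $H$ centralizes $N$, and $H\lhd HN=G$.
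\end{proof}

\begin{thebibliography}{99}

\bibitem{BM89} M. Brou\'e and J. Michel, \emph{Blocs et s\'eries de Lusztig dans un groupe r\'eductif fini}, J. Reine Angew. Math. \textbf{395} (1989), 56--67.

\bibitem{Car85} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{DM91} F. Digne and J. Michel, \emph{Representations of Finite Groups of Lie Type}, first edition, Cambridge University Press, 1991.

\bibitem{Gro86} F. Gross, \emph{On a conjecture of Philip Hall}, Proc. London Math. Soc. (3) \textbf{52} (1986), 464--494.

\bibitem{How74} R. B. Howlett, \emph{On the degrees of Steinberg characters of Chevalley groups}, Math. Z. \textbf{135} (1974), 125--135.

\bibitem{Kon90} A. S. Kondrat'ev, \emph{Prime graph components of finite simple groups}, Math. USSR-Sb. \textbf{67} (1990), 235--247.

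\bibitem{LYZ} Liu, Yang and Zhang, the predecessor of \cite{Yang}, cited here as described there.

\bibitem{Mal07} G. Malle, \emph{Height $0$ characters of finite groups of Lie type}, Represent. Theory \textbf{11} (2007), 192--220.

\bibitem{MN12} G. Malle and G. Navarro, \emph{Characterizing normal Sylow $p$-subgroups by character degrees}, J. Algebra \textbf{370} (2012), 402--406.

\bibitem{MSW94} G. Malle, J. Saxl and T. Weigel, \emph{Generation of classical groups}, Geom. Dedicata \textbf{49} (1994), 85--116.

\bibitem{NT13} G. Navarro and P. H. Tiep, \emph{Characters of relative $p'$-degree over normal subgroups}, Ann. of Math. (2) \textbf{178} (2013), 1135--1171.

\bibitem{RV10} D. O. Revin and E. P. Vdovin, \emph{On the number of classes of conjugate Hall subgroups in finite simple groups}, J. Algebra \textbf{324} (2010), 3614--3652; arXiv:0912.1922.

\bibitem{VV05} A. V. Vasil'ev and E. P. Vdovin, \emph{An adjacency criterion for the prime graph of a finite simple group}, Algebra and Logic \textbf{44} (2005), 381--406; arXiv:math/0506294.

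\bibitem{VR11} E. P. Vdovin and D. O. Revin, \emph{Theorems of Sylow type}, Russian Math. Surveys \textbf{66} (2011), 829--870.

\bibitem{Wil81} J. S. Williams, \emph{Prime graph components of finite groups}, J. Algebra \textbf{69} (1981), 487--513.

\bibitem{Yang} Y. Yang, \emph{Characterizing normal Hall subgroups by character degrees, II}, arXiv preprint, September 2026.

\bibitem{Zsi92} K. Zsigmondy, \emph{Zur Theorie der Potenzreste}, Monatsh. Math. Phys. \textbf{3} (1892), 265--284.

\end{thebibliography}

\end{document}
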